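# Uncoded Transmission in Non-Gaussian Sensor Networks: Exact Optimality without Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a network of $M$ sensors that observe a source in independent noise and report over a Gaussian multiple-access channel. The source is bounded and otherwise arbitrary, and the criterion is mean-squared error. The main result is the exact power–distortion function of this network, down to any fixed distortion level, for every $M$ above a finite threshold. It is attained by symbol-by-symbol transmission, and codes of any block length give no improvement. Apart from a regularity condition and a bounded number of channel uses per sample, the only requirement is $\rho^2<1/2$, where $\rho$ is the maximal correlation between the source and one observation. No matching of source and channel is needed. The constant $1/2$ cannot be increased.

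## I. Introduction

In a basic model of a sensor network, $M$ terminals observe a common source, each through its own noise. They transmit over a Gaussian multiple-access channel to a decoder that estimates the source. For a Gaussian source in Gaussian noise, Gastpar [1] proved that sending scaled observations is exactly optimal. Eswaran and Gastpar [2] turned to non-Gaussian sources. From entropy power bounds for the CEO problem, they deduced that separate source and channel coding still needs exponentially more sensors than an analog scheme. That comparison leaves the optimal performance open, since a general code need not be of either kind. This paper determines it for large networks. The contributions are the following:

- For bounded sources and observation channels with $\rho^2<1/2$, we prove a single-letter converse that is tight at finite $M$ and holds for all block lengths. (Theorem 1 and Corollary 1.)
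- For Gaussian observation noise, the required number of sensors does not depend on the source distribution. The optimal maps are nonlinear. (Corollary 2.)
- If $\rho^2>1/2$, a parity-check code of length three beats every uncoded scheme for a binary source at low distortion. (Theorem 2.)
- In the limit $M\to\infty$, uncoded transmission is optimal for every source and every bounded distortion measure when $\rho^2\le1/2$. (Theorem 3.)

The proof uses the tensorization of maximal correlation due to Witsenhausen [3], in its Efron–Stein form [4]. Shirani and Pradhan [5] used this decomposition to show that long codes destroy correlation between encoders. Conditioning on the other source samples is borrowed from Wagner and Anantharam [6], and revealing samples to decouple a posterior from Montanari [7]. The main new ingredient is Lemma 4. It says that a coded perturbation of an uncoded scheme gains at most a constant times its received energy, uniformly in the block length.

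Further exact results for Gaussian sources appear in [8], [9], and their energy–distortion tradeoff is studied in [10]. Nonlinear symbol-by-symbol maps are designed in [11], [12]. To our knowledge, the previous exact solutions of this network assume Gaussian statistics.

### Notation

Logarithms are natural. The vector $N$ is standard Gaussian and independent of everything else, $\varphi$ is its density, and $Q$ is the Gaussian tail function. We write $\preceq$ for the semidefinite order and $|u|_G^2=u^TGu$. Thus $ww^T\preceq G$ means that $|\langle w,u\rangle|\le|u|_G$ for all $u$.

## II. Problem Statement

### A. The Sensor Network

The source samples $X_1,\dots,X_n$ are i.i.d. with values in $[-1,1]$. Sensor $i$ observes $Y_i^n=(Y_{i1},\dots,Y_{in})$ through a memoryless channel $P_{Y|X}$. The sensors' observations are independent given the source. A code with $k$ channel uses per sample and power $P$ consists of

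- $M$ encoders, producing $U_i(Y_i^n)\in\mathbb R^{kn}$ with $\mathbb E|U_i|^2\le nP$, and
- a decoder, producing $\hat X^n$ from $V=\sum_iU_i+N$.

Its distortion is $\frac1n\sum_t\mathbb E(X_t-\hat X_t)^2$. Let $D_{M,k}(P)$ be the infimum of the distortion over all such codes and all $n$. The model of [1], [2] has $k=1$.

Let $\rho=\rho_1\ge\rho_2\ge\cdots$ be the singular values of the operator $f\mapsto\mathbb E[f(Y)|X]$ on centered square-integrable functions. Except in Section V, we assume
$$\chi:=\sup_x\chi^2(P_{Y|X=x}\,\|\,P_Y)<\infty .$$
This holds for every finite source alphabet, and it implies $\sum_j\rho_j^2\le\chi$.

### B. Uncoded Transmission

Given a map $f$ into $\mathbb R^k$, let every sensor send $f(Y_{it})/M$ for each sample $t$. This has power $\mathbb E|f(Y)|^2/M^2$ and distortion
$$d_M(f)=\operatorname{mmse}\Big(X\,\Big|\,\frac1M\sum_{i=1}^Mf(Y_i)+N\Big).$$
Let $D^{\rm u}_{M,k}(P)$ be the infimum of the distortion over time-shared schemes of this kind with average power at most $P$. It is convex and nonincreasing in $P$, and $D_{M,k}\le D^{\rm u}_{M,k}$. We also set
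$$D_*=\inf_f\operatorname{mmse}\big(X\,\big|\,\mathbb E[f(Y)|X]+N\big),$$
where $f$ may have any finite dimension.

### C. The AWGN Sensor Network

In the AWGN case, $Y=X+Z$ with $Z\sim\mathcal N(0,\sigma^2)$. Then $D_*=0$, and convexity of the $\chi^2$-divergence gives $\chi\le e^{4/\sigma^2}-1$.

## III. The Cut-Set Bound and Its Limitations

By [3], the inputs of two sensors have correlation at most $\rho^2$. For $k=1$ and a source with entropy power $\mathrm N(X)$, the cut-set bound and the Shannon lower bound therefore give
$$D_{M,1}(P)\ge\frac{\mathrm N(X)}{1+MP+M(M-1)\rho^2P}.$$
In the AWGN case with $P=\mathcal E/M^2$, the right side tends to $\mathrm N(X)/(1+\rho^2\mathcal E)$. Linear transmission with linear decoding tends to $\sigma_X^2/(1+\rho_0^2\mathcal E)$, where $\rho_0^2=\sigma_X^2/(\sigma_X^2+\sigma^2)$.

This is the pairing of power and entropy power studied in [2]. The two expressions agree for a Gaussian source and otherwise leave a gap that persists as $M$ grows. More generally, an uncoded scheme meets a cut-set bound only under special matching conditions [13]. The converse below needs no such condition.

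## IV. Main Results

### A. General Lower Bound

**Theorem 1.** *Let $\rho^2<1/2$ and $0<\mu_0\le1$, and let $k\ge1$ satisfy $\rho_{k+1}^2\le\mu_0/2$. There is an $M_0$, depending only on $\mu_0$ and on upper bounds for $\rho$ and $\chi$, with the following property. For $M\ge M_0$ and $\mu\in[\mu_0,1]$, every code with power $P$ and distortion $D$, of any block length and with any number of channel uses, satisfies*
$$D+\mu M^2P\ \ge\ \inf_{f:\mathcal Y\to\mathbb R^k}\big\{d_M(f)+\mu\,\mathbb E|f(Y)|^2\big\}.$$

The proof is given in Appendix A. The bound has no error term, so it yields the power–distortion function.

**Corollary 1.** *Let $\rho^2<1/2$ and $D_0>D_*$. There are $M_0$ and $k_0$ such that, for all $M\ge M_0$ and $k\ge k_0$,*
$$D_{M,k}(P)=D^{\rm u}_{M,k}(P)\qquad\text{whenever }D^{\rm u}_{M,k}(P)\ge D_0.\tag{1}$$
*For a binary source, one can take $k_0=1$.*

**Remark 1.** The constant $1/2$ arises as follows. A component of an encoder that depends jointly on $j$ samples can serve all $j$ of them, but only a fraction $\rho^{2j}$ of its energy adds coherently across sensors. Its efficiency relative to uncoded transmission is at most $j\rho^{2(j-1)}$. This is below one for every $j\ge2$ exactly when $\rho^2<1/2$. The difficulty at finite $M$ is the incoherent remainder, which can carry codewords and order $n$ nats of information.

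### B. Gaussian Observation Noise

**Corollary 2.** *Consider the AWGN network with $\sigma\ge3/2$, and let $0<D_0<1$. Then (1) holds for every source on $[-1,1]$, with $M_0$ and $k_0$ depending only on $\sigma$ and $D_0$. If $\sigma\ge9/D_0$, one can take $k_0=1$. In the range covered by (1), linear maps are not optimal at any $P>0$ unless $X$ is constant.*

Both corollaries are proved in Appendix B.

### C. Sharpness of the Threshold

**Theorem 2.** *Let $X$ be uniform on $\{-1,1\}$, and let the observation channel have $\rho^2>1/2$. For every sufficiently large $\mathcal E$, and all sufficiently large $M$,*
$$D_{M,2}(\mathcal E/M^2)<\inf_kD^{\rm u}_{M,k}(\mathcal E/M^2).$$
*In particular, the conclusion of Corollary 1 fails for small $D_0>0$.*

The proof is given in Appendix C. For binary symmetric observations with crossover probability $p<1/2$, the threshold is $p=(2-\sqrt2)/4\approx0.146$.

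**Remark 2.** In these results, $D_0$ is fixed before $M$ is chosen. The relevant powers are thus of order $M^{-2}$, while the received signal-to-noise ratio can be any constant. We do not settle exact optimality when the distortion vanishes with $M$, when the source is unbounded, or when $\rho^2=1/2$. The value of $M_0$ from our proof is large.

## V. Arbitrary Sources and Distortion Measures

Now let the source alphabet be arbitrary, drop the assumption on $\chi$, and let the distortion measure take values in $[0,1]$. For a map $f$ of any finite dimension, let $d_\infty(f)$ be the Bayes risk of $X$ given $\mathbb E[f(Y)|X]+N$. Let $D_\infty(\mathcal E)$ be the infimum of the average of $d_\infty(f)$ over time-shared maps whose average energy $\mathbb E|f(Y)|^2$ is at most $\mathcal E$.

**Theorem 3.** *If $\rho^2\le1/2$, then for every $\mathcal E>0$,*
$$\lim_{M\to\infty}\inf_kD_{M,k}(\mathcal E/M^2)=D_\infty(\mathcal E).$$

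The proof is given in Appendix D. For a uniform binary source under Hamming distortion, the limit is $Q(\rho\sqrt{\mathcal E})$.

## Appendix A: Proof of Theorem 1

Throughout, $\mu\in[\mu_0,1]$. The letter $K$ denotes constants that depend only on $\mu_0$ and $\chi$ and may change from line to line. They never depend on $n$, $M$, or the dimension.

### A. Single-Letter Estimates

Let $S=(X,Y_1,\dots,Y_M)$. A *signal* is a square-integrable vector $L=L(S)$. Define
$$g_L(v)=\mathbb E[X|L+N=v],\qquad r(L)=\operatorname{mmse}(X|L+N),\qquad F_L(x,z)=\mathbb E\big(x-g_L(z+N)\big)^2.$$
Derivatives of $F_L$ are taken in $z$. A *letter map* is a tuple $a=(a_1,\dots,a_M)$ of square-integrable maps into a common Euclidean space. Put
$$L_a=\frac1M\sum_ia_i(Y_i),\qquad\Gamma(a)=\frac1M\sum_i\mathbb E\,a_i(Y)a_i(Y)^T,\qquad\mathcal E(a)=\operatorname{tr}\Gamma(a).$$
By Jensen's inequality and conditional independence,
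$$\mathbb EL_aL_a^T\preceq\Gamma(a),\qquad\mathbb E\big|L_a-\mathbb E[L_a|X]\big|^2\le\mathcal E(a)/M.\tag{2}$$
Finally, with the infimum taken over letter maps of all dimensions, let
$$\lambda^*=\inf_a\{r(L_a)+\mu\mathcal E(a)\}\le1,\qquad\Delta(a)=r(L_a)+\mu\mathcal E(a)-\lambda^*\ge0.$$

**Lemma 1.**

*(a) For any $A$ and $B$, $\operatorname{mmse}(X|A)-\operatorname{mmse}(X|A,B)\le2I(X;B|A)$.*

*(b) We have $|\nabla F_L|\le2$ and $\|\nabla^2F_L\|\le3$. For any signal $L'$, $r(L')\le\mathbb EF_L(X,L')\le r(L')+\mathbb E|L-L'|^2$.*

*(c) If $\mathbb E[J|X,L]=0$, then $r(L+J)\ge r(L)-3\mathbb E|J|^2$.*

*(d) Let $b_i(Y_i)=-\frac1{2\mu}\mathbb E[\nabla F_L(X,L_a)|Y_i]$. Then $\mathcal E(a-b)\le K\big(\Delta(a)+\mathbb E|L-L_a|^2\big)$.*

*Proof.* By Pinsker's inequality, the squared difference between the means of two laws on $[-1,1]$ is at most twice their relative entropy. This gives (a). It also bounds the excess error in (b) by $2\,\mathrm{KL}(P_{S,L'+N}\|P_{S,L+N})=\mathbb E|L-L'|^2$. The derivative bounds follow by differentiating the Gaussian density, since the loss lies in $[0,4]$.

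For (c), apply (b) with $L'=L+J$ and expand $F_L$ around $L$. The linear term has mean zero.

For (d), consider $\Psi(a')=\mathbb EF_L(X,L_{a'})+\mu\mathcal E(a')$ on the Hilbert space with squared norm $\mathcal E$. It is bounded below by $\lambda^*$, its gradient at $a$ is $2\mu(a-b)$, and its Hessian is at most $5$. One gradient step shows that $4\mu^2\mathcal E(a-b)\le10(\Psi(a)-\lambda^*)$. Now use (b). ∎

**Lemma 2.** *If $M\ge3/\mu$ and $\rho_{k+1}^2+1/M\le\mu$, then $\lambda^*$ equals the infimum in Theorem 1.*

*Proof.* We may center $a$. Let $\bar a$ be the letter map whose components all equal $f=\frac1M\sum_ia_i$, and let $J=L_a-L_{\bar a}$. Exchangeability of the $Y_i$ given $X$ yields $\mathbb E[J|X,L_{\bar a}]=0$. Also $\mathbb E|J|^2\le\mathcal E(a-\bar a)/M$ and $\mathcal E(a)=\mathcal E(\bar a)+\mathcal E(a-\bar a)$. Lemma 1(c) gives $\Delta(\bar a)\le\Delta(a)$.

Let $\Pi$ project onto the span of the vectors $\mathbb E[f(Y)\psi_j(Y)]$, where $\psi_1,\dots,\psi_k$ are the leading singular functions. By (2),
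$$\mathbb E|\Pi^\perp L_{\bar a}|^2\le(\rho_{k+1}^2+1/M)\,\mathbb E|\Pi^\perp f|^2.$$
By Lemma 1(a) and the Gaussian capacity bound, discarding this part of the output raises $r$ by at most the left side. It saves $\mu\mathbb E|\Pi^\perp f|^2$, which is at least as much. ∎

The next lemma replaces $L_a$ by a nearby signal that is confined to an ellipsoid.

**Lemma 3.** *Let $a$ be centered, with $\mathcal E(a)\le1/\mu$. There are a centered signal $L$ and a matrix $G=K_1\Gamma(a)$, with $K_1=K_1(\mu_0,\chi)\ge1$, such that*
$$LL^T\preceq G\ \text{ a.s.},\qquad\mathbb E|L-L_a|^2\le K\Delta(a)/M.$$
*Moreover, with $\gamma=\nabla F_L(X,L)$, there is a matrix $R\succeq0$ such that*
$$G\preceq K\,\mathbb E\gamma\gamma^T+R,\qquad\operatorname{tr}R\le K\Delta(a).\tag{3}$$

*Proof.* Apply Lemma 1(d) to the signal $L_a$. The resulting $b$ has $|b_i|\le1/\mu$ and $\mathcal E(a-b)\le K\Delta(a)$. Let $A=\{|L_a|\le2/\mu\}$. Chebyshev's inequality, applied to $L_a$ and to $L_{a-b}$, gives $\mathbb P(A^c)\le\min\{1/2,K\Delta(a)\}$. Hence
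$$\tilde b_i(Y_i)=-\tfrac1{2\mu}\mathbb E\big[\nabla F_{L_a}(X,L_a)1_A\,\big|\,Y_i\big]$$
satisfies $\mathcal E(a-\tilde b)\le K\Delta(a)$.

Let $p$ be the density of $L_a+N$. Since $p(v)\ge\frac12\mathbb E[\varphi(v-L_a)|A]$, Jensen's inequality gives $\int\varphi(v-z)^2/p(v)\,dv\le2e^{16/\mu^2}$ for $|z|\le2/\mu$. Also, $\partial_ug_{L_a}(v)$ is the posterior covariance of $X$ and $\langle L_a,u\rangle$. For such $z$, Cauchy–Schwarz therefore gives
$$\langle\nabla F_{L_a}(x,z),u\rangle^2\le K\,\mathbb E\big(\partial_ug_{L_a}(L_a+N)\big)^2\le Ku^T\Gamma(a)u.$$
Thus $\tilde b_i\tilde b_i^T\preceq K\Gamma(a)$. The definition of $\chi$ gives $\langle\mathbb E[L_a|X],u\rangle^2\le\chi\,u^T\Gamma(a)u$. The first two claims now follow from (2) for
$$L=\mathbb E[L_a|X]+L_{\tilde b}-\mathbb E[L_{\tilde b}|X].$$

Finally, set $b_i'=-\frac1{2\mu}\mathbb E[\gamma|Y_i]$. Lemma 1(d) and the Hessian bound in Lemma 1(b) give $\mathcal E(a-b')\le K\Delta(a)$. Then (3) follows from $\Gamma(a)\preceq2\Gamma(b')+2\Gamma(a-b')$ and $\Gamma(b')\preceq\mathbb E\gamma\gamma^T/(4\mu^2)$. ∎

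### B. Coded Perturbations of Uncoded Schemes

**Lemma 4.** *There are constants $M_1$ and $K_2$, depending only on $\mu_0$ and $\chi$, such that the following holds for $M\ge M_1$. Let $S_1,\dots,S_n$ be independent copies of $S$, and let $\Omega$ be independent of them. Let $a_1,\dots,a_n$ be centered letter maps into a common space. Let $C=C(S^n,\Omega)$ satisfy $\mathbb E[C|S_t]=0$ for every $t$, and put $V=\sum_tL_{a_t}(S_t)+C+N$. Then*
$$\sum_t\big[\operatorname{mmse}(X_t|V,\Omega)+\mu\mathcal E(a_t)\big]\ge n\lambda^*-K_2\,\mathbb E|C|^2.$$

The signals of different samples may interfere with each other. We first prove the bound up to a small multiple of this crosstalk. We then show that the crosstalk itself costs more than that.

*Proof.* **Step 1: Reductions.** If $\mathcal E(a_t)>1/\mu$, the $t$th summand exceeds $\lambda^*$. We then move $S_t$ into $\Omega$ and subtract its signal from $V$. So assume $\mathcal E(a_t)\le1/\mu$ for all $t$.

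Choose $\Lambda$ with $\log(1+\Lambda)/\Lambda\le\mu_0$. Let $\Pi$ project onto the eigenspaces of $\sum_t\Gamma(a_t)$ with eigenvalue above $\Lambda$. Let $j$ be its rank and $\mathcal E_\Pi=\sum_t\mathcal E(\Pi a_t)\ge j\Lambda$. If $j>0$, the Gaussian capacity bound gives
$$2I(S^n,\Omega;\Pi V)\le j\log\Big(1+\frac{\mathcal E_\Pi+\mathbb E|C|^2}{j}\Big)\le\mu\mathcal E_\Pi+\mathbb E|C|^2.$$
The outputs $\Pi V$ and $\Pi^\perp V$ are independent given $(S^n,\Omega)$. For any ordering of the samples, Lemma 1(a) and the chain rule therefore give
$$\sum_t\operatorname{mmse}(X_t|V,\Omega)\ge\sum_t\operatorname{mmse}(X_t|\Pi^\perp V,\Omega,S_{<t})-\mu\mathcal E_\Pi-\mathbb E|C|^2.$$
The term $\mu\mathcal E_\Pi$ is exactly the energy cost removed by the projection. We may thus assume $\sum_t\Gamma(a_t)\preceq\Lambda I$, provided that we prove, for an ordering of our choice,
$$\sum_t\big[\mathbb E(X_t-h_t)^2+\mu\mathcal E(a_t)\big]\ge n\lambda^*-K\,\mathbb E|C|^2,\qquad h_t=\mathbb E[X_t|V,\Omega,S_{<t}].\tag{4}$$

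**Step 2: Preparations.** Lemma 3 provides $L_t,G_t,\gamma_t,R_t$, with $\sum_tG_t\preceq KI$ and $\operatorname{tr}G_t\le K$. Put $\Delta=\sum_t\Delta(a_t)$.

Let $\pi_t(\cdot|v)$ be the law of $S_t$ given $L_t+N=v$. Let $m_t(v)$ and $g_t(v)$ be the means of $L_t$ and $X_t$ under this law, and let $\ell_t(x,v)=(x-g_t(v))^2$. Differentiating a posterior mean in direction $u$ takes its covariance with $\langle L_t,u\rangle$. Hence
$$0\preceq\nabla m_t\preceq G_t,\quad(\partial_ug_t)^2\le u^T(\nabla m_t)u,\quad|\partial_u\ell_t|\le4|u|_{G_t},\quad|\partial_u^2\ell_t|\le10|u|_{G_t}^2.\tag{5}$$
With $\Theta_t=\mathbb E\gamma_t\gamma_t^T$ and $\Upsilon_t=\mathbb E\nabla m_t(L_t+N)$, it follows that $\gamma_t\gamma_t^T\preceq16G_t$ and $\Theta_t\preceq16\Upsilon_t$.

We use three facts.

*(F1)* If $y_ty_t^T\preceq z_t^2G_t$ for all $t$, then $|\sum_ty_t|^2\le K\sum_tz_t^2$. This follows from Cauchy–Schwarz and $\sum_tG_t\preceq KI$.

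*(F2)* Let $\xi_t(S_t,N)$ be centered, with $\xi_t\xi_t^T\preceq KG_t$ and $|w^T(\nabla_N\xi_t)u|\le K|w|_{G_t}|u|_{G_t}$. Then $\operatorname{Cov}(\sum_{t\in A}\xi_t)\preceq K\sum_{t\in A}G_t$ for every set $A$. Indeed, the conditional means given $S^n$ are independent. The conditional variance is bounded by the Gaussian Poincaré inequality and (F1).

*(F3)* Let $N_\omega=\omega N+\sqrt{1-\omega^2}N'$, with $N'$ an independent copy of $N$. For smooth $\alpha,\beta$ with bounded derivatives, the Gaussian covariance identities [14] state that
$$\begin{aligned}\operatorname{Cov}(\alpha(N),\beta(N))&=\int_0^1\mathbb E\langle\nabla\alpha(N),\nabla\beta(N_\omega)\rangle\,d\omega\\&=\langle\mathbb E\nabla\alpha,\mathbb E\nabla\beta\rangle+\int_0^1(1-\omega)\,\mathbb E\langle\nabla^2\alpha(N),\nabla^2\beta(N_\omega)\rangle\,d\omega.\end{aligned}$$

Define the crosstalk $c_{st}=\operatorname{tr}(G_sG_t)$. Then $\sum_sc_{st}\le K$. Call a pair $s\ne t$ *strong* if $c_{st}>\eta$, and *weak* otherwise. The constant $\eta=\eta(\mu_0,\chi)$ is fixed in Step 5, from an estimate whose constants do not involve it. Each index lies in at most $K/\eta$ strong pairs. Let $T$ be the sum of $c_{st}$ over unordered weak pairs.

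Split the indices into sets $\mathcal I$ and $\mathcal J$ so that the set $\mathcal P$ of weak pairs $(s,t)\in\mathcal I\times\mathcal J$ carries weight at least $T/2$. A random split does this on average. Order the samples with $\mathcal I$ before $\mathcal J$.

Separately, partition the indices into $q\ge2K/\eta$ blocks as follows. Insert the indices one at a time. At least $q/2$ blocks contain no strong partner of the new index, and among these we choose the one that adds the least crosstalk. Then no block contains a strong pair, and the total crosstalk within blocks is at most $2T/q$.

Until Step 6, no constant $K$ depends on $q$. Put
$$\varepsilon^2=q\,\mathbb E|C|^2+\Delta/M+T/q.$$

**Step 3: The posterior within a block is nearly a product.** For a block $B$, write
$$V_B=V-\sum_{s\notin B}L_{a_s}=L_B+C_B+N,\qquad L_B=\sum_{t\in B}L_t,\qquad C_B=C+\sum_{t\in B}(L_{a_t}-L_t).$$
Lemma 3 gives $\sum_B\mathbb E|C_B|^2\le K\varepsilon^2$. For $t\in B$, let $\theta_t=|V_B-L_t-N|_{G_t}$. The $L_s$ are independent and centered, with covariance at most $G_s$. Hence
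$$\sum_t\mathbb E\theta_t^2\le K\varepsilon^2.\tag{6}$$

Let $\kappa_B$ be the expected relative entropy of the law of $S_B$ given $(V,\Omega,S_{B^c})$ with respect to $\bigotimes_{t\in B}\pi_t(\cdot|V_B)$. Let $\Phi_t(v)=\log\mathbb E\exp(\langle v,L_t\rangle-|L_t|^2/2)$, and define $\Phi_B$ in the same way from $L_B$. Then
$$\kappa_B=I(S_B;V_B|\Omega,S_{B^c})-\sum_{t\in B}\mathbb E\big[\langle V_B,L_t\rangle-\tfrac12|L_t|^2-\Phi_t(V_B)\big].$$
Bounding the mutual information with the output density $\varphi e^{\Phi_B}$ gives
$$I(S_B;V_B|\Omega,S_{B^c})\le\tfrac12\mathbb E|C_B|^2+\mathbb E\big[\langle V_B,L_B\rangle-\tfrac12|L_B|^2-\Phi_B(V_B)\big].$$
Jensen's inequality under $\bigotimes_t\pi_t(\cdot|v)$ gives
$$\Phi_B(v)-\sum_{t\in B}\Phi_t(v)\ge-\tfrac12\sum_{s\ne t}\langle m_s(v),m_t(v)\rangle.$$
Here and in the next two displays, sums run over $B$. Since $\mathbb E|L_B|^2=\sum_t\mathbb E|L_t|^2$, we obtain
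$$2\kappa_B\le\mathbb E|C_B|^2+\sum_{s\ne t}\mathbb E\langle m_s(V_B),m_t(V_B)\rangle.$$

Write $m_t(V_B)=m_t^0+\delta_t$, where $m_t^0=m_t(L_t+N)$ is centered. By (5), $\delta_t\delta_t^T\preceq\theta_t^2G_t$. Expanding the last sum gives three terms, which satisfy
$$\begin{aligned}\sum_{s\ne t}\mathbb E\langle m_s^0,m_t^0\rangle&\le\sum_{s\ne t}c_{st},\\2\sum_t\mathbb E\Big\langle\delta_t,\sum_{s\ne t}m_s^0\Big\rangle&\le\sum_t\mathbb E\theta_t^2+K\sum_{s\ne t}c_{st},\\\sum_{s\ne t}\mathbb E\langle\delta_s,\delta_t\rangle&\le K\sum_t\mathbb E\theta_t^2.\end{aligned}$$
The first line uses (F3) conditionally on $S^n$, together with (5) and the independence of $S_s$ and $S_t$. The second uses (F2), and the third uses (F1). Thus $\sum_B\kappa_B\le K\varepsilon^2$.

For $t\in B$, let $\mathcal H_t=\sigma(V,\Omega,S_{B^c},S_{<t})$. Let $\tau_t$ be the total variation distance between the law of $S_t$ given $\mathcal H_t$ and $\pi_t(\cdot|V_B)$. The chain rule and Pinsker's inequality give
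$$\sum_t\mathbb E\tau_t^2\le K\varepsilon^2.\tag{7}$$

**Step 4: The distortion.** Let $p_t=\mathbb E[X_t|\mathcal H_t]$, so that $|p_t-g_t(V_B)|\le2\tau_t$. Both $h_t$ and $g_t(V_B)$ are $\mathcal H_t$-measurable. Therefore
$$\mathbb E(X_t-h_t)^2\ge\mathbb E(X_t-g_t(V_B))^2+\mathbb E(h_t-p_t)^2-4\mathbb E\tau_t^2.$$
Now $V_B=L_{a_t}+u_t+N$, where $u_t=C+\sum_{s\in B\setminus\{t\}}L_{a_s}$ satisfies $\mathbb E[u_t|S_t]=0$. Taylor's formula and (5) give
$$\mathbb E(X_t-g_t(V_B))^2=\mathbb EF_{L_t}(X_t,L_{a_t}+u_t)\ge r(L_{a_t})-5\mathbb E|u_t|_{G_t}^2.$$
As in (6), $\sum_t\mathbb E|u_t|^2_{G_t}\le K\varepsilon^2$. Define
$$\zeta^2=\sum_t\mathbb E\big(h_t-g_t(L_t+N)\big)^2.$$
Since $|h_t-g_t(L_t+N)|\le|h_t-p_t|+2\tau_t+\theta_t$, we conclude that
$$\sum_t\big[\mathbb E(X_t-h_t)^2+\mu\mathcal E(a_t)\big]\ge n\lambda^*+\Delta+\zeta^2/3-K\varepsilon^2.\tag{8}$$

**Step 5: Crosstalk is costly.** We claim that
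$$T\le K(\zeta^2+\Delta+\varepsilon^2).\tag{9}$$
For $s\in\mathcal I$ and $t\in\mathcal J$, with $B$ the block containing $t$, define
$$\begin{aligned}H_s^0&=\gamma_s\big[\ell_s(X_s,L_s+N)-F_{L_s}(X_s,L_s)\big],&\psi_t^0&=L_t-m_t(L_t+N),\\H_s&=\gamma_s\big[(X_s-h_s)^2-F_{L_s}(X_s,L_s)\big],&\psi_t&=L_t-m_t(V_B).\end{aligned}$$
By (5), both $H_s^0$ and $\psi_t^0$ satisfy the hypotheses of (F2). Also $H_s-H_s^0=\gamma_sz_s$, where $\sum_s\mathbb Ez_s^2\le16\zeta^2$. We estimate
$$Z=-\sum_{(s,t)\in\mathcal P}\mathbb E\langle\psi_t^0,H_s^0\rangle$$
from both sides.

*Lower bound.* Apply the second identity of (F3) to each coordinate, conditionally on $S^n$, noting that $\mathbb E[H_s^0|S^n]=0$. After averaging over the independent pair $S_s,S_t$, the first-order term contributes $\operatorname{tr}(\Theta_s\Upsilon_t)$ to $Z$.

The tensor $\nabla^2m_t$ is the posterior third moment of $\xi=L_t-m_t$. The remainder is therefore an average of terms $\langle\gamma_s,\xi\rangle\,\xi^T(\nabla^2\ell_s)\xi$. Since $|\xi|_{G_s}\le2\sqrt{c_{st}}$, it is at most $Kc_{st}^{3/2}$ in absolute value.

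On the other hand, two applications of (3) give
$$c_{st}\le K\big[\operatorname{tr}(\Theta_s\Upsilon_t)+\operatorname{tr}(R_sG_t)+\operatorname{tr}(G_sR_t)\big].$$
Summing over $\mathcal P$ yields
$$\sum_{\mathcal P}c_{st}\le K\Big(Z+\Delta+\sqrt\eta\sum_{\mathcal P}c_{st}\Big),$$
with $K$ independent of $\eta$. Fix $\eta$ so that $K\sqrt\eta\le1/2$. Then
$$T\le K(Z+\Delta).\tag{10}$$

*Upper bound.* Let $w_t=\sum_{s:(s,t)\in\mathcal P}H_s$, and define $w_t^0$ in the same way from $H_s^0$. By (F2), $\sum_t\mathbb E|w_t^0|^2_{G_t}\le KT$.

The difference $w_t-w_t^0$ equals $\sum_{s\in\mathcal I}\gamma_sz_s$ minus the terms for strong partners of $t$. Apply (F1) to both parts, and use $\sum_tG_t\preceq KI$ and the bound on the number of strong partners. This gives $\sum_t\mathbb E|w_t-w_t^0|^2_{G_t}\le K\zeta^2$. Hence $\sum_t\mathbb E|w_t|^2_{G_t}\le K(T+\zeta^2)$.

Since $\mathcal I$ precedes $\mathcal J$, the vector $w_t$ is $\mathcal H_t$-measurable. Thus $|\mathbb E\langle\psi_t,w_t\rangle|\le2\mathbb E\,\tau_t|w_t|_{G_t}$. Also $|\langle\psi_t^0-\psi_t,w_t\rangle|\le\theta_t|w_t|_{G_t}$. By (6) and (7),
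$$\Big|\sum_t\mathbb E\langle\psi_t^0,w_t\rangle\Big|\le K\varepsilon(\sqrt T+\zeta).$$
Finally, Cauchy–Schwarz and (F2) give
$$\Big|\sum_t\mathbb E\langle\psi_t^0,w_t-w_t^0\rangle\Big|=\Big|\sum_s\mathbb E\,z_s\Big\langle\gamma_s,\sum_{t:(s,t)\in\mathcal P}\psi_t^0\Big\rangle\Big|\le K\zeta\sqrt T.$$
So $Z\le K(\varepsilon\sqrt T+\varepsilon\zeta+\zeta\sqrt T)$. Together with (10), this proves (9).

**Step 6: Conclusion.** Insert (9) into the definition of $\varepsilon^2$. For $q\ge2K$,
$$\varepsilon^2\le2q\,\mathbb E|C|^2+2\Delta/M+2K(\zeta^2+\Delta)/q.$$
Choose $q$ and $M_1$ large in terms of $\mu_0$ and $\chi$. The terms in $\zeta^2$ and $\Delta$ are then absorbed by $\Delta+\zeta^2/3$ in (8). This proves (4). ∎

### C. Completion of the Proof

Write $U_i=f_i(Y_i^n)/M$. We may assume that $f_i$ is centered. Let $f_i=\sum_{A\ne\emptyset}f_{i,A}$ be its Efron–Stein decomposition [4]. The term $f_{i,A}$ depends only on the samples in $A$, and it has mean zero in each of them when the others are fixed. These terms are orthogonal. Put
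$$W_j=\frac1M\sum_i\sum_{|A|=j}\mathbb E|f_{i,A}|^2,\qquad W_+=\sum_{j\ge2}W_j,$$
so that $W_1+W_+\le nM^2P$.

Apply the conditional expectation from $Y$ to $X$ in $l$ of the coordinates of $f_{i,A}$. This multiplies its squared norm by at most $\rho^{2l}$. Doing so for all $A$, on a common set of coordinates, preserves orthogonality.

Let $B$ contain each index independently with probability $\delta=M^{-1/2}$. Condition on $B$ and $X_{B^c}$, and let $\Omega=(Y_{i,B^c})_{i\le M}$. Under this conditioning, $\Omega$ is independent of $S_B$. For $t\in B$, define the centered letter map
$$a_{t,i}(y)=\sum_{A\cap B=\{t\}}\mathbb E[f_{i,A}\,|\,Y_{it}=y,X_{B^c}].$$
Terms with $A\cap B=\emptyset$ are functions of $\Omega$ and can be subtracted from $V$. What remains is $\sum_{t\in B}L_{a_t}+C+N$, where $C=\frac1M\sum_iC_i$ and
$$C_i=\sum_{|A\cap B|=1}\big(f_{i,A}-\mathbb E[f_{i,A}|Y_{i,B},X_{B^c}]\big)+\sum_{|A\cap B|\ge2}f_{i,A}.$$
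We have $\mathbb E[C|S_t,X_{B^c}]=0$ for $t\in B$, so Lemma 4 applies. It remains to average its terms over $X_{B^c}$ and $B$.

Since $\mathbb P(|A\cap B|=1)\le|A|\delta$, and $j\rho^{2(j-1)}\le2\rho^2$ for $j\ge2$,
$$\mathbb E\sum_{t\in B}\mathcal E(a_t)\le\delta\sum_jj\rho^{2(j-1)}W_j\le\delta(W_1+2\rho^2W_+).$$
Singletons $A$ contribute nothing to $C_i$, so $\frac1M\sum_i\mathbb E|C_i|^2\le W_+$. The $C_i$ are independent given $X^n$ and $B$. The first sum in $C_i$ has mean zero under this conditioning. Since $\binom j2\rho^{2j}\le1$,
$$\mathbb E|C|^2\le\sum_{j\ge2}\binom j2\delta^2\rho^{2j}W_j+\frac{W_+}M\le\frac{2W_+}M.$$

The original decoder's error on each sample in $B$ is at least the corresponding MMSE in Lemma 4. Averaging the lemma and dividing by $\delta$ gives
$$nD+\mu(W_1+W_+)\ge n\lambda^*+\Big[\mu(1-2\rho^2)-\frac{2K_2}{\sqrt M}\Big]W_+.$$
Choose $M_0\ge\max\{M_1,3/\mu_0\}$ large enough that the bracket is nonnegative for $M\ge M_0$. Lemma 2 identifies $\lambda^*$ and completes the proof. ∎

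## Appendix B: Proofs of Corollaries 1 and 2

### A. Proof of Corollary 1

Since $D_0>D_*$, (2) and Lemma 1(b) provide a map $f_1$ and a number $D_1<D_0$ with $d_M(f_1)\le D_1$ for all large $M$. Let $\mathcal E_1=\mathbb E|f_1|^2$ and $\mu_0=\min\{1,(D_0-D_1)/\mathcal E_1\}$. Take $k_0$ at least the dimension of $f_1$ and such that $\rho_{k_0+1}^2\le\mu_0/2$. For a binary source, $\rho_2=0$ and $f_1$ can be scalar.

Let $u(\mathcal E)=D^{\rm u}_{M,k}(\mathcal E/M^2)$. The case $\mathcal E=0$ is trivial. Suppose $\mathcal E>0$ and $u(\mathcal E)\ge D_0$, and let $-\mu$ be a subgradient of $u$ at $\mathcal E$. From $u(\mathcal E_1)\le D_1$ we get $\mu\ge\mu_0$. Lemma 1(a) gives $u(\mathcal E)\ge u(0)-\mathcal E$, so $\mu\le1$.

Every map $f$ into $\mathbb R^k$ satisfies $d_M(f)+\mu\mathbb E|f|^2\ge u(\mathcal E)+\mu\mathcal E$. By Theorem 1, every code of power $\mathcal E/M^2$ then has $D\ge u(\mathcal E)$. ∎

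### B. Proof of Corollary 2

The squared maximal correlation is at most the Dobrushin coefficient $\sup_{x,x'}\mathrm{TV}(P_{Y|x},P_{Y|x'})$; see [15]. Here this is at most $1-2Q(1/\sigma)$, which is below $1/2$ for $\sigma\ge3/2$.

The map $f_1(y)=2(y-\mathbb EX)/\sqrt{D_0}$ has energy at most $4(1+\sigma^2)/D_0$. Its distortion is at most $\sigma^2/M+D_0/4$, which is at most $D_0/2$ for $M\ge4\sigma^2/D_0$. So the preceding proof works with
$$\mu_0=\frac{D_0^2}{8(1+\sigma^2)},\qquad k_0=\lceil2\chi/\mu_0\rceil.$$
Using the bound on $\chi$ from Section II-C, these constants do not depend on the source.

Now let $\sigma\ge9/D_0$. Expand a centered $f$ with $\mathbb Ef(Y)^2=1$ in the orthonormal Hermite basis of $\mathcal N(\mathbb EX,\sigma^2)$, with coefficients $\alpha_j$. By Jensen's inequality, the density of $Y$ is at least $e^{-1/(2\sigma^2)}$ times this Gaussian density. So $\sum_j\alpha_j^2\le e^{1/(2\sigma^2)}$. Moreover,
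$$\mathbb E[f(Y)|X]=\sum_j\alpha_j\frac{z^j}{\sqrt{j!}},\qquad z=\frac{X-\mathbb EX}{\sigma}\in[-1,1].$$
If $\alpha_1=0$, Cauchy–Schwarz gives
$$\big(\mathbb E[f(Y)|X]-\alpha_0\big)^2\le e^{1/(2\sigma^2)}\big(e^{z^2}-1-z^2\big)\le z^4.$$
The min–max principle yields $\rho_2^2\le\mathbb Ez^4\le4/\sigma^4\le\mu_0/2$. Hence $k_0=1$ is admissible.

Finally, a map that attains $D_{M,k}(P)$ with $P>0$ in the range of (1) has $\Delta=0$ for the supporting slope $\mu$. By Lemma 1(d), it is bounded by $1/\mu$. A nonzero linear map of $Y$ is unbounded, and the zero map is not optimal when $X$ is not constant. ∎

## Appendix C: Proof of Theorem 2

For a centered map $f$, the signal is $mX+J$, with $|m|^2\le\rho^2\mathbb E|f|^2$, $\mathbb E[J|X]=0$ and $\mathbb E|J|^2\le\mathbb E|f|^2/M$. The MMSE of a $\pm1$ variable is at least twice its Bayes error probability. Lemma 1(c) and the convexity of $s\mapsto Q(\sqrt s)$ therefore give, for every $k$,
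$$D^{\rm u}_{M,k}(\mathcal E/M^2)\ge2Q(\rho\sqrt{\mathcal E})-3\mathcal E/M.\tag{11}$$

Let $f(y)=\mathbb E[X|Y=y]/\rho^2$. Then $\mathbb E[f(Y)|X]=X$ and $\mathbb Ef(Y)^2=\rho^{-2}$. For two source samples, let sensor $i$ send
$$\frac\alpha M\big(f(Y_{i1}),\,f(Y_{i2}),\,f(Y_{i1})f(Y_{i2})\big).$$
This has $\mathcal E=\alpha^2(\rho^{-2}+\rho^{-4}/2)$. As $M\to\infty$, the received signal tends to $\alpha(X_1,X_2,X_1X_2)$. These four points are at pairwise distance $2\sqrt2\,\alpha$. The limiting distortion of minimum-distance decoding is thus at most
$$12\,Q(\sqrt2\,\alpha)=12\,Q\Big(\rho\sqrt{\mathcal E}\,\sqrt{\tfrac{4\rho^2}{2\rho^2+1}}\Big).$$
For $\rho^2>1/2$, the last square root exceeds one. So for large $\mathcal E$, this is strictly below the limit of (11). ∎

## Appendix D: Proof of Theorem 3

Achievability follows from (2). For fixed $f$, the joint law of the source and the channel output converges in total variation to the one defining $d_\infty(f)$.

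For the converse, keep the notation of Appendix A-C. Write $\frac1M\sum_if_i=m(X^n)+J$, where $m(X^n)$ is the conditional mean. Then $\mathbb E|J|^2\le n\mathcal E/M$. Let $\nu=M^{-1/2}$, and give the decoder both
$$V_1=m(X^n)+\sqrt{1-\nu}\,N_1\qquad\text{and}\qquad V_2=J+\sqrt\nu\,N_2,$$
where $N_1,N_2$ are independent standard Gaussian vectors. Their sum can play the role of $V$. Since $V_1$ and $V_2$ are independent given $X^n$,
$$\sum_tI(X_t;V_2|V_1,X_{<t})\le I(X^n;V_2)\le\frac{n\mathcal E}{2M\nu}.$$
By Pinsker's inequality, the distortion is at least the average Bayes risk of $X_t$ given $(V_1,X_{<t})$, minus $\sqrt{\mathcal E/(4M\nu)}$.

Now reveal all source samples other than $X_t$. Up to a known shift, $V_1$ becomes $\mathbb E[\tilde f_t(Y)|X=X_t]+\sqrt{1-\nu}\,N_1$, where
$$\tilde f_t(y)=\frac1M\sum_i\sum_{A\ni t}\mathbb E\big[f_{i,A}\,\big|\,Y_{it}=y,(X_s)_{s\ne t}\big].$$
Because $\rho^2\le1/2$,
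$$\sum_t\mathbb E|\tilde f_t|^2\le\sum_jj\rho^{2(j-1)}W_j\le n\mathcal E.$$
Convexity and monotonicity of $D_\infty$ give
$$D\ge D_\infty\Big(\frac{\mathcal E}{1-\nu}\Big)-\sqrt{\frac{\mathcal E}{4M\nu}}.$$
The function $D_\infty$ is continuous on $(0,\infty)$, so letting $M\to\infty$ completes the proof. ∎

## References

[1] M. Gastpar, "Uncoded transmission is exactly optimal for a simple Gaussian 'sensor' network," *IEEE Trans. Inf. Theory*, vol. 54, pp. 5247–5251, 2008.

[2] K. Eswaran and M. Gastpar, "Remote source coding under Gaussian noise: Dueling roles of power and entropy power," arXiv:1805.06515, 2018.

[3] H. S. Witsenhausen, "On sequences of pairs of dependent random variables," *SIAM J. Appl. Math.*, vol. 28, 1975.

[4] B. Efron and C. Stein, "The jackknife estimate of variance," *Ann. Statist.*, vol. 9, 1981.

[5] F. Shirani and S. S. Pradhan, "On the sub-optimality of single-letter coding over networks," arXiv:1705.00410, 2017.

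[6] A. B. Wagner and V. Anantharam, "An improved outer bound for multiterminal source coding," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[7] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[8] A. Lapidoth and S. Tinguely, "Sending a bivariate Gaussian over a Gaussian MAC," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[9] C. Tian, J. Chen, S. Diggavi, and S. Shamai, "Matched multiuser Gaussian source-channel communications via uncoded schemes," arXiv:1502.05428, 2015.

[10] A. Jain, D. Gündüz, S. R. Kulkarni, H. V. Poor, and S. Verdú, "Energy-distortion tradeoffs in Gaussian joint source-channel coding problems," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[11] G. Mergen and L. Tong, "Type based estimation over multiaccess channels," *IEEE Trans. Signal Process.*, vol. 54, 2006.

[12] E. Akyol, K. Viswanatha, K. Rose, and T. Ramstad, "On zero delay source-channel coding," arXiv:1302.3660, 2013.

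[13] M. Gastpar, B. Rimoldi, and M. Vetterli, "To code, or not to code: Lossy source-channel communication revisited," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[14] C. Houdré and V. Pérez-Abreu, "Covariance identities and inequalities for functionals on Wiener and Poisson spaces," *Ann. Probab.*, vol. 23, 1995.

[15] Y. Polyanskiy and Y. Wu, "Strong data-processing inequalities for channels and Bayesian networks," in *Convexity and Concentration*, Springer, 2017.
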